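\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{a4}
\usepackage[english]{babel}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cB}{\mathcal{B}}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}

\title{A characterization of the pairs of Banach spaces\\ with the $1$-Lipschitz extension property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be a real Banach space of dimension at least two and $Y$ a dual Banach space. We prove that every $1$-Lipschitz map $A\to Y$, $A\subset X$, has a $1$-Lipschitz extension $X\to Y$ if and only if $Y$ is injective, or $X$ is a Hilbert space and $Y$ is a Hilbert module over some $C(K)$. For reflexive $Y$, and in particular in finite dimensions, this leaves exactly the cases
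\[
Y=\ell_\infty^n \qquad\text{and}\qquad Y=H_1\oplus_\infty\cdots\oplus_\infty H_n \text{ with Hilbert spaces } X,H_1,\ldots,H_n .
\]
For an arbitrary Banach space $Y$, the same condition on $Y^{**}$ characterizes the pairs for which maps with finite domain extend up to arbitrarily small errors. We deduce that Hilbert spaces and injective spaces are the only Banach spaces $X$ in which every $1$-Lipschitz map $A\to X$, $A\subset X$, extends to a $1$-Lipschitz self-map of $X$.
\end{abstract}


\section{Preliminaries}

We begin with the terminology, the earlier work, and the standard results to be used. For injective metric spaces we follow \cite{Des,Lan}. The statements announced in the abstract are Theorems~\ref{Thm:Pairs} and~\ref{Thm:Self}.

All Banach spaces are real. We write $B(y,r)$ for closed balls and $B_Y$ for the closed unit ball of $Y$. A pair $(X,Y)$ has the {\em extension property} if every $1$-Lipschitz map from a subset of $X$ to $Y$ extends to a $1$-Lipschitz map $X\to Y$. The space $Y$ is {\em injective} if this holds for every metric space $X$. A Banach space is injective if and only if every family of pairwise intersecting closed balls has a common point \cite{AroP}. These spaces are the $C(K)$ with $K$ compact and extremally disconnected \cite{Nac,Kel}, so $\ell_\infty^n$ is the only one of dimension $n$. The injective subsets of $\ell_\infty^n$ were described by Descombes \cite{Des}, and those of $\ell_\infty(I)$ by Descombes and Pav\'on \cite{DesP}.

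Here we fix a Banach space $X$ as the domain and ask when something less than injectivity is enough. The classical example is Kirszbraun's theorem \cite{Kir,Val}: any pair of Hilbert spaces has the extension property. Gr\"unbaum \cite{Gru} showed that there are no further examples if both spaces are planes. Sch\"onbeck \cite{Sch1} proved that if $Y$ is strictly convex and both spaces have dimension at least two, then the extension property forces both to be Hilbert spaces; see also \cite{WelW} and \cite[Chapter~2]{BenL}. Without strict convexity the problem, and especially the case $X=Y$, was studied in \cite{Sch2,FigK}. To our knowledge, neither the classification of pairs nor the case $X=Y$ has been settled in general. Our starting point is the comparison of triangles in $X$ and $Y$, as in the strictly convex case. We apply it to faces of the unit ball instead of points, and then use four-point configurations to split $Y$ into $\ell_\infty$-summands.

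Two more definitions are needed. The pair $(X,Y)$ has the {\em finite extension property} if for every finite $A\subset X$, every $1$-Lipschitz $\Phi\colon A\to Y$, every $x\in X$ and every $\eps>0$ there is a $z\in Y$ with
\begin{equation}\label{eq:finite}
\|z-\Phi(p)\|\leq\|x-p\|+\eps \quad\text{for all } p\in A .
\end{equation}
For a compact Hausdorff space $K$, a {\em Hilbert $C(K)$-module} is a Banach space $Y$ that is a unital $C(K)$-module and carries a symmetric $C(K)$-bilinear map $\langle\cdot,\cdot\rangle\colon Y\times Y\to C(K)$ with $\langle y,y\rangle\geq 0$ and $\|y\|^2=\max_K\langle y,y\rangle$. Examples are $C(K)$ itself and all $\ell_\infty$-sums of Hilbert spaces.

We use the following known results.
\begin{enumerate}[(a)]
\item {\em Local reflexivity} \cite{JRZ}. For a finite-dimensional subspace $V\subset Y^{**}$, a finite set $S\subset Y^*$ and $\eps>0$ there is a linear map $T\colon V\to Y$ with $\|T\|\leq1+\eps$ that fixes $V\cap Y$ pointwise and satisfies $f(Ty)=y(f)$ for $y\in V$, $f\in S$.
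\item {\em The Bishop--Phelps theorem} \cite{FHHMZ}. The elements of $W^*$ that attain their norm on $B_W$ are norm dense.
\item {\em Choquet's lemma} \cite{FHHMZ}. If $f$ is an extreme point of $B_{Y^*}$, then every weak$^*$ neighborhood of $f$ contains a slice $\{g\in B_{Y^*}\,|\,g(y)>\gamma\}$, $y\in Y$, that contains $f$.
\item {\em The monotonicity lemma} \cite[Proposition~31]{MSW}. In a normed plane, if one arc of the unit circle is contained in another that is at most a half circle, then the distance between the endpoints of the first does not exceed that of the second.
\item {\em M-projections} \cite[Theorems~I.1.9 and~I.1.10]{HWW}. An M-projection of $Y$ is a linear projection $P$ with $\|y\|=\max\{\|Py\|,\|y-Py\|\}$ for all $y$. The M-projections commute and form a Boolean algebra. If $Y=W^*$, this algebra is complete, and its elements are the adjoints of the projections $P_*$ of $W$ with $\|f\|=\|P_*f\|+\|f-P_*f\|$. By this identity, along an upward directed family the $P_*$ converge strongly to their supremum.
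\item {\em Lindenstrauss' theorem} \cite[Theorem~6.1]{Lin}. The bidual $Y^{**}$ is injective if and only if every finite family of pairwise intersecting closed balls in $Y$ has a common point, and if and only if $Y^*$ is isometric to an $L^1$-space.
\item {\em Isbell's injective hull} \cite{Isb,Lan}. If $Y$ is not injective, there is an extremal function without zeros, that is, a $1$-Lipschitz function $r\colon Y\to(0,\infty)$ with $r(y)=\sup_{y'\in Y}(\|y-y'\|-r(y'))$ for all $y$.
\end{enumerate}

Finally, for a unit vector $a\in Y$ and any $y\in Y$ we put
\[
J(a):=\{f\in B_{Y^*}\,|\,f(a)=1\},\qquad m_a(y):=\min\{f(y)\,|\,f\in J(a)\}.
\]
The usual formula for one-sided derivatives of the norm says that
\begin{equation}\label{eq:m}
R-\|Ra-y\|\ \text{ increases to }\ m_a(y)\ \text{ as } R\to\infty .
\end{equation}
If the unit vector $a$ is a convex combination, with positive coefficients, of unit vectors $a_i$, then $J(a)=\bigcap_i J(a_i)$.


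\section{The characterization}

The first two lemmas reduce the problem to dual spaces and provide the examples.

\begin{Lem}\label{Lem:Bidual}
If $Y$ is a dual space, then the finite extension property of $(X,Y)$ implies the extension property. For arbitrary $Y$, the pair $(X,Y)$ has the finite extension property if and only if $(X,Y^{**})$ has the extension property.
\end{Lem}

\begin{proof}
Closed balls in a dual space are weak$^*$ compact. So \eqref{eq:finite} allows us to extend any $1$-Lipschitz map to one more point, and Zorn's lemma gives the first claim.

Suppose $(X,Y)$ has the finite extension property. Let $A\subset X$ be finite, $\Phi\colon A\to Y^{**}$ be $1$-Lipschitz and $x\in X$. For $S$ and $\eps$ as in (a), take the map $T$ on the span of $\Phi(A)$, and choose $z_{S,\eps}\in Y$ satisfying \eqref{eq:finite} for the $1$-Lipschitz map $T\Phi/(1+\eps)$. As $S$ grows and $\eps\to0$, these maps converge to $\Phi$ in the weak$^*$ topology. A weak$^*$ cluster point $z\in Y^{**}$ of the $z_{S,\eps}$ therefore satisfies $\|z-\Phi(p)\|\leq\|x-p\|$ for $p\in A$, and the first claim applies. Conversely, if $\Phi$ has values in $Y$ and $z\in Y^{**}$ satisfies these inequalities, apply (a) to the span of $\Phi(A)\cup\{z\}$. Then $\|Tz-\Phi(p)\|\leq(1+\eps)\|x-p\|$.
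\end{proof}

\begin{Lem}\label{Lem:Examples}
If $X$ is a Hilbert space and $Y$ a Hilbert $C(K)$-module, then $(X,Y)$ has the finite extension property.
\end{Lem}

\begin{proof}
For $k\in K$, the seminorm $|y|_k:=\langle y,y\rangle(k)^{1/2}$ is Hilbertian and at most $\|y\|$. Let $\Phi\colon A\to Y$, $x$ and $\eps$ be given. Kirszbraun's theorem, applied in the Hilbert space obtained from $(Y,|\cdot|_k)$, yields $z_k\in Y$ with $|z_k-\Phi(p)|_k<\|x-p\|+\eps$ for all $p\in A$. For fixed $z_k$, these finitely many inequalities remain true for the seminorms at all points near $k$. Take a finite partition of unity $(\phi_i)$ subordinate to such neighborhoods of points $k_i$. Since $|\phi y|_k=|\phi(k)|\,|y|_k$, the point $z:=\sum_i\phi_iz_{k_i}$ satisfies \eqref{eq:finite}.
\end{proof}

We turn to the converse. {\em In Lemmas~\ref{Lem:Angle} to~\ref{Lem:Module}, $X$ is a normed plane, $Y=W^*\neq0$ is a dual space, and $(X,Y)$ has the extension property.}

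By a {\em face} we mean a non-empty, convex, weak$^*$ closed set $F$ of unit vectors of $Y$ that contains every segment of $B_Y$ with an interior point in $F$. If $F$ is a face, so is $-F$, and $F\cap-F=\emptyset$. Non-empty intersections of faces are faces. Every extreme point of $B_Y$ forms a face, and so does $\{y\in B_Y\,|\,f(y)=1\}$ for a unit vector $f\in W$, provided this set is not empty. By (b), the faces cover a norm dense subset of the unit sphere. By weak$^*$ compactness, the distance $\dist(sF,tG)$ between multiples of two faces is attained.

Faces enter through the following observation. Let $\Phi\colon X\to Y$ be $1$-Lipschitz, $u\in X$ a unit vector, $a\in F$ and $0<t\leq R$. Then
\begin{equation}\label{eq:face}
\Phi(p+Ru)=\Phi(p)+Ra \quad\Longrightarrow\quad \Phi(p+tu)\in\Phi(p)+tF .
\end{equation}
Indeed, $z:=\Phi(p+tu)-\Phi(p)$ satisfies $\|z\|\leq t$ and $\|Ra-z\|\leq R-t$. So $a$ is a convex combination of $z/t$ and another point of $B_Y$, with positive weight on $z/t$.

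\begin{Lem}\label{Lem:Angle}
For any two faces $F,G$ there is a number $c(F,G)\in[-1,1]$ such that
\begin{equation}\label{eq:cos}
\dist(sF,tG)^2=s^2+t^2-2st\,c(F,G)\quad\text{for all } s,t>0 .
\end{equation}
If $X$ is not Euclidean, then $c(F,G)=\pm1$.
\end{Lem}

\begin{proof}
Put $N(s,t):=\dist(sF,tG)$ and $\delta:=N(1,1)$. If $\delta=0$, the faces intersect and $N(s,t)=|s-t|$. If $\delta=2$, then for all $a\in F$, $b\in G$ some $f\in B_{Y^*}$ has $f(a)=1=-f(b)$, so $N(s,t)=s+t$. Assume now $0<\delta<2$. We prove \eqref{eq:cos} and show that $X$ is Euclidean.

For unit vectors $u,v\in X$ we claim:
\begin{equation}\label{eq:oneall}
\text{if $\|su-tv\|\geq N(s,t)$ for one pair $s,t>0$, then for all such pairs.}
\end{equation}
Suppose the inequality holds for $(s_0,t_0)$, and take $a\in F$, $b\in G$ with $\|s_0a-t_0b\|=N(s_0,t_0)$. The map $0\mapsto0$, $s_0u\mapsto s_0a$, $t_0v\mapsto t_0b$ has a $1$-Lipschitz extension $\Phi$. Given $s,t$, for small $\eps>0$ we have $\Phi(\eps su)\in\eps sF$ and $\Phi(\eps tv)\in\eps tG$ by \eqref{eq:face}. Hence $\eps N(s,t)\leq\eps\|su-tv\|$, as claimed.

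Identify $X$ with $\R^2$, and let $\gamma(\tau)$ be the unit vector of $X$ with polar angle $\tau$. This is a Lipschitz curve. For $\rho\in\R$ let $\ell(\rho)\in(0,\pi/2)$ be the least $\ell>0$ with $\|\gamma(\rho-\ell)-\gamma(\rho+\ell)\|=\delta$. By (d) we have $\ell(\rho')\leq\ell(\rho)+|\rho-\rho'|$. Thus
\[
u(\rho):=\gamma(\rho-\ell(\rho)),\qquad v(\rho):=\gamma(\rho+\ell(\rho))
\]
are $2\pi$-periodic Lipschitz curves that wind once around $0$, and $u(\rho),v(\rho)$ are linearly independent. By \eqref{eq:oneall}, $\|su(\rho)-tv(\rho)\|\geq N(s,t)$ for all $s,t$. Again by \eqref{eq:oneall}, $\|s\gamma(\rho-\ell)-t\gamma(\rho+\ell)\|<N(s,t)$ for all $s,t$ if $0<\ell<\ell(\rho)$. Therefore
\begin{equation}\label{eq:rigid}
\|su(\rho)-tv(\rho)\|=N(s,t)\quad\text{for all } \rho\in\R \text{ and } s,t>0 .
\end{equation}

We conclude with an area argument going back to Nordlander \cite{Nor}. If $N(s,t)=1$, then $w:=su-tv$ runs in the unit circle of $X$. It winds once around $0$, being homotopic to $u$ in $X\setminus\{0\}$. For each of the three curves $\zeta=u,v,w$, the integral $\int_0^{2\pi}\det(\zeta,\zeta')$ is thus twice the area of $B_X$. Expanding $\det(w,w')$ we find $1=s^2+t^2-2cst$, with a constant $c$ that does not depend on $s,t$. By homogeneity $N(s,t)^2=s^2+t^2-2cst$ for all $s,t>0$, and $c=1-\delta^2/2\in(-1,1)$.

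By \eqref{eq:rigid}, the square of the norm of $X$ agrees with a quadratic form on each open cone $\{su(\rho)-tv(\rho)\,|\,s,t>0\}$. These cones cover the connected set $X\setminus\{0\}$, because $u-v$ winds around $0$. Quadratic forms that agree on a non-empty open set are equal. Hence $X$ is Euclidean.
\end{proof}

Note that $c(F,G)=1$ if and only if $F$ and $G$ intersect. Moreover, \eqref{eq:cos} gives $R-\dist(RF,G)\to c(F,G)$ as $R\to\infty$, and together with \eqref{eq:m} this shows
\begin{equation}\label{eq:sup}
c(F,G)=c(G,F)=\sup\{m_a(b)\,|\,a\in F,\ b\in G\}.
\end{equation}

\begin{Lem}\label{Lem:NonEuclid}
If $X$ is not Euclidean, then $Y$ is injective.
\end{Lem}

\begin{proof}
Let $e$ be an extreme point of $B_Y$. A face $F$ misses one of the points $\pm e$, and by Lemma~\ref{Lem:Angle} it has distance $2$ from that point. By density, $\max\{\|y-e\|,\|y+e\|\}=2$ for every unit vector $y$. A functional norming $y+e$ or $e-y$ accordingly shows that
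\begin{equation}\label{eq:unit}
\|y\|=\max\{|f(y)|\,|\,f\in J(e)\}\quad\text{for all } y\in Y .
\end{equation}

Let $B(y_i,r_i)$, $i=1,\ldots,n$, intersect pairwise. For $R\geq2\max_i r_i$ put
\[
p_i:=y_i+(R-r_i)e,\qquad q_i:=y_i-(R-r_i)e .
\]
For $f\in J(e)$, the number $f(p_i-q_j)=2R+f(y_i-y_j)-r_i-r_j$ lies in $[-2R,2R]$. So $\|p_i-q_j\|\leq2R$ by \eqref{eq:unit}. The distances $\|p_i-p_j\|$ and $\|q_i-q_j\|$ are bounded by a constant $C>0$ independent of $R$.

Choose a smooth point $u$ of the unit circle of $X$, let $\xi$ be its norming functional, and take $w\in\ker\xi$ with $\|w\|=C$. The map
\[
Ru+iw\mapsto p_i,\qquad -Ru+jw\mapsto q_j\qquad(i,j=1,\ldots,n)
\]
is $1$-Lipschitz, since $\xi$ shows that points of the two groups are at distance at least $2R$. Let $z$ be the value at $0$ of a $1$-Lipschitz extension. By smoothness, $\|\pm Ru+iw\|=R+o(1)$ as $R\to\infty$. Hence $f(p_i-z)$ and $f(z-q_i)$ are at most $R+o(1)$, uniformly in $f\in J(e)$. This says $|f(z-y_i)|\leq r_i+o(1)$, so $\|z-y_i\|\leq r_i+o(1)$ by \eqref{eq:unit}. By weak$^*$ compactness, every family of pairwise intersecting closed balls has a common point.
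\end{proof}

{\em In the next five lemmas $X$ is the Euclidean plane}, with norm $|\cdot|$ and scalar product $u\cdot v$. The first of them extends a map on the endpoints of two segments to the point where they cross.

\begin{Lem}\label{Lem:Cross}
Let $F,G$ be faces, $a\in F$, $b\in G$, $w\in B_Y$ and $0<\sigma<1$. If
\[
\|a-b\|<2\sigma,\qquad m_a(w)>\sigma,\qquad m_b(-w)>\sigma,
\]
then $2\sigma w\in F-G$.
\end{Lem}

\begin{proof}
Take unit vectors $u,v\in X$ with $|u-v|=2\sigma$, so that $u\cdot v=1-2\sigma^2$, and put $y:=2\sigma w$. We check that for large $R$ the map
\[
-u\mapsto0,\qquad (R-1)u\mapsto Ra,\qquad -v\mapsto y,\qquad (R-1)v\mapsto y+Rb
\]
is $1$-Lipschitz. Three of the six conditions are immediate. Next, $|(R-1)u+v|=|(R-1)v+u|\geq R-2\sigma^2$, whereas by \eqref{eq:m}
\[
\|Ra-y\|=R-2\sigma m_a(w)+o(1),\qquad \|Rb+y\|=R-2\sigma m_b(-w)+o(1).
\]
Finally, $\|Ra-y-Rb\|\leq R\|a-b\|+2\leq2\sigma(R-1)$ for large $R$. Let $z$ be the value at $0$ of a $1$-Lipschitz extension. By \eqref{eq:face}, $z\in F$ and $z-y\in G$.
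\end{proof}

We call two faces {\em independent}, and write $F\perp G$, if $F$ meets both $G$ and $-G$. This relation is symmetric. The model is a pair of adjacent sides of a square. Let $D_F$ denote the linear span of $F-F$.

\begin{Lem}\label{Lem:Dichotomy}
If $c(F,G)+c(F,-G)>0$, then $F\perp G$. If $F\perp G$, then $Y=D_F+D_G$.
\end{Lem}

\begin{proof}
For the first claim it suffices, by symmetry, to show that $F$ meets $G$. Write $\dist(F,G)=2\sigma_0$ and suppose $\sigma_0>0$. With $c':=c(F,-G)$, the hypothesis reads $(1+c')/2>\sigma_0^2$. Choose $a_1\in F$, $b_1\in G$ with $\|a_1+b_1\|^2=2-2c'$, and unit vectors $u_1,u_2\in X$ with $u_1\cdot u_2=c'$. Their unit bisector $x$ satisfies $x\cdot u_i=\sqrt{(1+c')/2}>\sigma_0$. Let $\Phi$ be a $1$-Lipschitz extension of $0\mapsto0$, $u_1\mapsto a_1$, $u_2\mapsto-b_1$. For $f\in J(a_1)$ and $t\searrow0$,
\[
f(\Phi(tx))\geq1-\|a_1-\Phi(tx)\|\geq1-|u_1-tx|=t\,(x\cdot u_1)+o(t),
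\]
and likewise for $f\in J(-b_1)$. So for small $t$, and $\lambda<1$ close to $1$, the vector $w:=\lambda\Phi(tx)/t$ satisfies
\[
\|w\|<1,\qquad m_{a_1}(w)>\sigma_0,\qquad m_{b_1}(-w)>\sigma_0 .
\]
Fix $\sigma>\sigma_0$ such that the last two inequalities hold with $\sigma$ in place of $\sigma_0$ and $\sigma\|w\|<\sigma_0$. Take $a_0\in F$, $b_0\in G$ with $\|a_0-b_0\|=2\sigma_0$, and put $a:=(1-\eps)a_0+\eps a_1$, $b:=(1-\eps)b_0+\eps b_1$. For small $\eps>0$ we have $\|a-b\|<2\sigma$. Since $J(a)\subset J(a_1)$ and $J(b)\subset J(b_1)$, Lemma~\ref{Lem:Cross} gives $2\sigma w\in F-G$. But $\|2\sigma w\|<\dist(F,G)$, a contradiction.

For the second claim take $e\in F\cap G$ and $e'\in F\cap-G$, and put $a:=(3e+e')/4\in F$, $b:=(3e-e')/4\in G$. Then $\|a-b\|=1/2$, $J(a)\subset J(e')$ and $J(b)\subset J(-e')$. So Lemma~\ref{Lem:Cross} applies with $\sigma=1/2$ to every $w$ with $\|w-\frac34e'\|<\frac14$. Thus $F-G$ has interior points, and the subspace $D_F+D_G$, which contains $(F-G)-(F-G)$, is all of $Y$.
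\end{proof}

\begin{Lem}\label{Lem:Helly}
Three pairwise intersecting faces $F_1,F_2,F_3$ have a common point.
\end{Lem}

\begin{proof}
Let $c$ be the least of the three numbers $c(F_i\cap F_j,F_k)$ with $\{i,j,k\}=\{1,2,3\}$, say $c=c(F_1\cap F_2,F_3)$. Suppose $c<1$, and choose $\kappa$ with $c<\kappa<(1+c)/2$. By \eqref{eq:sup} there are $a_i\in F_i$ and $q_i\in F_i\cap F_3$ ($i=1,2$) such that $m_{a_1}(q_2)$ and $m_{a_2}(q_1)$ exceed $2\kappa-1$. Take $e\in F_1\cap F_2$ and, for small $\eps>0$, put
\[
q:=\tfrac12(q_1+q_2)\in F_3,\qquad b_i:=(1-\eps)e+\tfrac\eps2(a_i+q_i)\in F_i .
\]
Then $\|b_1-b_2\|\leq2\eps$. Since $J(b_i)\subset J(a_i)\cap J(q_i)$, there is a $\kappa'>\kappa$, independent of $\eps$, with $m_{b_i}(q)\geq\kappa'$ for $i=1,2$.

Choose unit vectors $x,u_1,u_2\in X$ with $x\cdot u_1=\kappa$ and $|u_1-u_2|=2\eps$. For small $\eps$ we have $x\cdot u_i<\kappa'$ for $i=1,2$. Then by \eqref{eq:m}, for large $R$,
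\[
\|Rb_i-q\|\leq R-x\cdot u_i\leq|Ru_i-x| .
\]
So the map $0\mapsto0$, $x\mapsto q$, $Ru_i\mapsto Rb_i$ ($i=1,2$) is $1$-Lipschitz. Let $z_i$ be the value at $u_i$ of a $1$-Lipschitz extension. We have $z_i\in F_i$ by \eqref{eq:face}, $\|z_1-z_2\|\leq2\eps$, and $\|z_1-q\|^2\leq2-2\kappa$. A weak$^*$ cluster point of $z_1$ as $\eps\to0$ therefore lies in $F_1\cap F_2$ and has distance at most $\sqrt{2-2\kappa}$ from $q\in F_3$. This means $c\geq\kappa$, a contradiction.
\end{proof}

Now we can separate independent faces by a decomposition of the whole space.

\begin{Lem}\label{Lem:Split}
If $F_0\perp G_0$, then there is an M-projection $E$ of $Y$ such that $\ker E\subset D_{F_0}$ and $EY\subset D_{G_0}$.
\end{Lem}

\begin{proof}
By weak$^*$ compactness and Zorn's lemma, there is a minimal pair of faces $F\subset F_0$, $G\subset G_0$ with $F\perp G$. We claim that every extreme point $f$ of $B_{Y^*}$ vanishes on $D_F$ or on $D_G$.

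Otherwise there are $y_1,y_2\in F$, $y_3,y_4\in G$ and $\lambda,\mu\in\R$ such that $f$ lies in the weak$^*$ open set
\[
U:=\{g\in Y^*\,|\,g(y_1)>\lambda>g(y_2),\ g(y_3)>\mu>g(y_4)\}.
\]
By (c), $U$ contains a non-empty slice $\{g\in B_{Y^*}\,|\,g(y_0)>\gamma\}$. As $0\notin U$, we may assume $\|y_0\|=1$, and then $\gamma<1$. Choose a face $H$ and a point $y\in H$ with $\|y-y_0\|<1-\gamma$. Then $J(y)\subset U$, so by \eqref{eq:sup}
\[
c(H,F)+c(H,-F)\geq m_y(y_1)+m_y(-y_2)>\lambda-\lambda=0 .
\]
Lemma~\ref{Lem:Dichotomy} gives $H\perp F$, and in the same way $H\perp G$. Applying Lemma~\ref{Lem:Helly} to $F,H,G$ and to $F,H,-G$, we get $F\cap H\perp G$. By minimality $F\subset H$. This is impossible because $F$ meets $-H$, and the claim follows.

Let $d\in D_F$ and $d'\in D_G$. Every vector is normed by an extreme point of $B_{Y^*}$. Taking one that norms $d+d'$, the claim gives $\|d+d'\|\leq\max\{\|d\|,\|d'\|\}$. If $d\neq0$, one that norms $d$ vanishes on $d'$, so $\|d+d'\|\geq\|d\|$. Likewise $\|d+d'\|\geq\|d'\|$. Since $Y=D_F+D_G$ by Lemma~\ref{Lem:Dichotomy}, we have $Y=D_F\oplus_\infty D_G$. Let $E$ be the projection onto $D_G$.
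\end{proof}

\begin{Lem}\label{Lem:Module}
The space $Y$ is a Hilbert $C(K)$-module for some compact Hausdorff space $K$. If $Y$ is reflexive, it is a finite $\ell_\infty$-sum of Hilbert spaces.
\end{Lem}

\begin{proof}
Let $\cB$ be the complete Boolean algebra of M-projections of $Y$ and $K$ its Stone space. We identify $P\in\cB$ with the corresponding closed and open subset of $K$. The representation of $Y$ over $K$ is standard (compare \cite{HWW}), and we recall it first. For $k\in K$,
\[
|y|_k:=\inf\{\|Py\|\,|\,k\in P\in\cB\}
\]
is a seminorm on $Y$. Since $\|(P\vee Q)y\|=\max\{\|Py\|,\|Qy\|\}$, compactness gives $\|Py\|=\sup_{k\in P}|y|_k$ for $P\neq0$. The function $k\mapsto|y|_k$ is clearly upper semicontinuous. For $t>0$, the family of all $P$ with $\|Py\|\leq t$ is upward directed. By (e) and the weak$^*$ lower semicontinuity of the norm, its supremum $P_t$ belongs to the family. So $\{k\,|\,|y|_k\leq s\}=\bigcap_{t>s}P_t$ is closed for $s\geq0$, and $k\mapsto|y|_k$ is continuous. Step functions $\phi=\sum_i\lambda_i1_{P_i}$ act on $Y$ by $\phi y:=\sum_i\lambda_iP_iy$, and
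\[
|\phi y-\phi(k)y|_k=0,\qquad\|\phi y\|\leq\|\phi\|\,\|y\| .
\]
By density, the action extends to $C(K)$ with the same properties. It remains to show that every $|\cdot|_k$ obeys the parallelogram law. Then $\langle y,y'\rangle(k):=\frac14(|y+y'|_k^2-|y-y'|_k^2)$ is the required inner product.

Suppose the law fails at $k$ for some $a,b\in Y$. Replacing $(a,b)$ by $(a+b,a-b)$ if necessary, we have $|a+b|_k^2+|a-b|_k^2<2|a|_k^2+2|b|_k^2$, which forces $|a|_k,|b|_k>0$. By continuity there are $0\neq P\in\cB$ and $s,t>0$ such that $|a|_l\geq s$ and $|b|_l\geq t$ for all $l\in P$, and
\begin{equation}\label{eq:defect}
\|P(a+b)\|^2+\|P(a-b)\|^2<2s^2+2t^2 .
\end{equation}
Let $\eps>0$ be small. Applying (b) in $PY=(P_*W)^*$, we find $a'\in PY$ with $\|a'-Pa\|<\eps$ and a unit vector $f\in P_*W$ with $f(a')=\|a'\|=:s'$. By (e) there is a least $Q\in\cB$ with $Q_*f=f$, and $0\neq Q\leq P$. Applying (b) in $QY$, we find $b'\in QY$ with $\|b'-Qb\|<\eps$ and a unit vector $g\in Q_*W$ with $g(b')=\|b'\|=:t'$. We have $s'\geq s-\eps$ and $t'\geq t-\eps$.

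Consider the faces $F:=\{y\in B_Y\,|\,f(y)=1\}$ and $G:=\{y\in B_Y\,|\,g(y)=1\}$. Then $Qa'\in s'F$, $b'\in t'G$ and $\|Qa'\pm b'\|\leq\|P(a\pm b)\|+2\eps$. For small $\eps$, \eqref{eq:defect} gives
\[
\dist(s'F,t'G)^2+\dist(s'F,-t'G)^2<2s'^2+2t'^2 ,
\]
that is, $c(F,G)+c(F,-G)>0$ by \eqref{eq:cos}. Lemmas~\ref{Lem:Dichotomy} and~\ref{Lem:Split} provide $E\in\cB$ such that $f$ vanishes on $\ker E$ and $g$ vanishes on $EY$. The first property says $E_*f=f$, so $Q\leq E$. Then $b'\in EY$, contradicting $g(b')>0$. This proves the parallelogram law.

If $\cB$ is infinite, it contains an infinite sequence of disjoint non-zero elements, and so $Y$ contains $c_0$. Thus for reflexive $Y$ the set $K$ is finite, and $Y$ is the $\ell_\infty$-sum of the ranges of the atoms of $\cB$, which are Hilbert spaces.
\end{proof}

Putting the lemmas together we obtain the classification.

\begin{Thm}\label{Thm:Pairs}
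Let $X,Y$ be real Banach spaces with $\dim X\geq2$.
\begin{enumerate}[\rm(1)]
\item If $Y$ is a dual space, then $(X,Y)$ has the extension property if and only if $Y$ is injective, or $X$ is a Hilbert space and $Y$ is isometric to a Hilbert $C(K)$-module for some $K$.
\item If $Y$ is reflexive, then $(X,Y)$ has the extension property if and only if $Y$ is isometric to some $\ell_\infty^n$, or $X$ is a Hilbert space and $Y$ is isometric to a finite $\ell_\infty$-sum of Hilbert spaces.
\item In general, $(X,Y)$ has the finite extension property if and only if $Y^*$ is isometric to an $L^1$-space, or $X$ is a Hilbert space and $Y^{**}$ is isometric to a Hilbert $C(K)$-module for some $K$.
\end{enumerate}
\end{Thm}

\begin{proof}
We may assume $Y\neq0$. In (1) and (2) the conditions are sufficient by the definition of injectivity and by Lemmas~\ref{Lem:Bidual} and~\ref{Lem:Examples}. For necessity, note that the extension property passes to subspaces of $X$. If $X$ is not a Hilbert space, the parallelogram law fails in some plane of $X$, and $Y$ is injective by Lemma~\ref{Lem:NonEuclid}. An injective space is a $C(K)$, and so equals some $\ell_\infty^n$ if it is reflexive. If $X$ is a Hilbert space, Lemma~\ref{Lem:Module} applies. Part (3) follows from Lemma~\ref{Lem:Bidual}, part (1) for $Y^{**}$, and (f).
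\end{proof}

In particular, for every pair not listed in (3) there are $L>1$ and a $1$-Lipschitz map on a finite subset of $X$ that has no $L$-Lipschitz extension to one further point. For targets that are not dual spaces, (3) is only a necessary condition for the exact extension property. Already for $Y=C(K)$ the latter depends on finer features of $X$; see \cite{LanR,Kal}. We do not classify those pairs in general, but the case $X=Y$ can be decided completely.


\section{Maps of a space into itself}

What remains is to pass from finite families of balls to arbitrary ones. The next lemma shows that a smallest family without a common point produces a star of the same cardinality inside the space.

\begin{Lem}\label{Lem:Star}
Let $Y$ be a Banach space that is not injective, and let $\kappa$ be an infinite cardinal such that every family of fewer than $\kappa$ pairwise intersecting closed balls in $Y$ has a common point. Then $Y$ contains $\kappa$ unit vectors with mutual distances $2$.
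\end{Lem}

\begin{proof}
Take $r$ as in (g). The balls $B(y,r(y))$ intersect pairwise. The number $\delta:=\inf r$ is positive, since a sequence along which $r\to0$ would be a Cauchy sequence converging to a zero of $r$. Put $\rho:=\delta/4$. By transfinite recursion, choose for $\alpha<\kappa$ first a point
\[
z_\alpha\in\bigcap_{\beta<\alpha}B(z_\beta,r(z_\beta))\cap B(w_\beta,r(w_\beta))
\]
and then a point $w_\alpha$ such that $n_\alpha:=w_\alpha-z_\alpha$ satisfies $r(z_\alpha)+r(w_\alpha)\leq\|n_\alpha\|+\rho$. Note that $\|n_\alpha\|>\rho$. We claim that
\begin{equation}\label{eq:gap}
\|n_\alpha\pm n_\beta\|\leq\|n_\alpha\|+\|n_\beta\|-2\rho\quad\text{for } \beta<\alpha<\kappa .
\end{equation}
Let $f\in B_{Y^*}$, with the sign chosen so that $f(n_\beta)\geq0$. Both $f(z_\alpha)$ and $f(z_{\alpha+1})$ lie in the interval $[f(w_\beta)-r(w_\beta),f(z_\beta)+r(z_\beta)]$, whose length is at most $\|n_\beta\|+\rho-f(n_\beta)$. Moreover, $\|w_\alpha-z_{\alpha+1}\|\leq r(w_\alpha)\leq\|n_\alpha\|+\rho-\delta$. Hence
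\[
|f(n_\alpha)|\leq|f(z_{\alpha+1}-z_\alpha)|+\|w_\alpha-z_{\alpha+1}\|\leq\|n_\alpha\|+\|n_\beta\|-f(n_\beta)-2\rho ,
\]
which proves \eqref{eq:gap}.

For fixed $\alpha$, the balls
\[
B(0,\rho),\qquad B(n_\alpha,\|n_\alpha\|-\rho),\qquad B(-n_\beta,\|n_\beta\|-\rho)\quad(\beta<\alpha)
\]
intersect pairwise by \eqref{eq:gap}. There are fewer than $\kappa$ of them, so they have a common point $v_\alpha$. For $\beta<\alpha$,
\[
\|v_\alpha-v_\beta\|\geq2\|n_\beta\|-\|n_\beta-v_\beta\|-\|n_\beta+v_\alpha\|\geq2\rho .
\]
Since all $v_\alpha$ lie in $B(0,\rho)$, the vectors $v_\alpha/\rho$ are as required.
\end{proof}

\begin{Thm}\label{Thm:Self}
Let $X$ be a real Banach space and $Y\subset X$ a closed linear subspace. Then $(X,Y)$ has the extension property if and only if $X$ is a Hilbert space or $Y$ is injective. In particular, $(X,X)$ has the extension property if and only if $X$ is a Hilbert space or is isometric to $C(K)$ for an extremally disconnected compact Hausdorff space $K$.
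\end{Thm}

\begin{proof}
Sufficiency follows from Kirszbraun's theorem and the definition of injectivity. Suppose that $(X,Y)$ has the extension property, that $X$ is not a Hilbert space, and that $Y$ is not injective. Let $B(y_\alpha,r_\alpha)$, $\alpha<\kappa$, be pairwise intersecting balls in $Y$ without a common point, with the cardinal $\kappa$ as small as possible. By Theorem~\ref{Thm:Pairs}(3) and (f), $\kappa$ is infinite. Lemma~\ref{Lem:Star} gives unit vectors $u_\alpha\in Y\subset X$, $\alpha<\kappa$, with mutual distances $2$. For $\alpha\neq\beta$, a functional norming $u_\alpha-u_\beta$ shows that
\[
\|r_\alpha u_\alpha-r_\beta u_\beta\|=r_\alpha+r_\beta\geq\|y_\alpha-y_\beta\| .
\]
So $r_\alpha u_\alpha\mapsto y_\alpha$ is a $1$-Lipschitz map from a subset of $X$ to $Y$. The value at $0$ of a $1$-Lipschitz extension lies in all the balls $B(y_\alpha,r_\alpha)$, a contradiction.
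\end{proof}


\end{document}
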